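\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tg}{\tilde g}
\newcommand{\tm}{\tilde\mu}
\newcommand{\tw}{\tilde\omega}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Collective oscillation modes of a superfluid Bose-Fermi mixture
beyond the scaling ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we study the collective modes of a trapped mixture of Bose and
Fermi superfluids from the coupled Thomas-Fermi hydrodynamic equations, without
a scaling ansatz. That ansatz has predicted that a Bose-Fermi repulsion raises
the quadrupole, radial and axial frequencies of both species. We prove that
repulsion always lowers the lowest quadrupole frequency. This holds for any
fermionic equation of state, particle numbers and trap aspect ratios, in mixed
as well as phase-separated states. We also derive a lower bound on this
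frequency. For the $^{41}$K-$^{6}$Li mixture at unitarity, the two bounds place
the shift between $-0.85\%$ and $-0.54\%$, whereas the scaling formula gives
$+5.1\%$. For a small condensate we then obtain the three frequencies of each
species in closed form, to all orders in the Bose-Fermi coupling and with
controlled errors, including the backflow of the Fermi superfluid. In this limit
the scaling ansatz overestimates the squared bosonic frequencies by a factor
that diverges at the demixing instability.
\end{abstract}

\maketitle

\section{Introduction}

Mixtures in which a Bose gas and a Fermi gas are both superfluid have been
produced with $^7$Li-$^6$Li, $^{41}$K-$^6$Li and $^{174}$Yb-$^6$Li
\cite{fer,yao,roy,wu}. Their dipole oscillations are long lived, and
interaction-induced frequency shifts of a percent or less have been resolved.
For a single superfluid, the hydrodynamic equations give the low-lying
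frequencies in closed form \cite{str,hu}. For a mixture with unequal masses and
traps they do not, and a theory of such small shifts needs control of its
approximations.

Most analytical work on mixtures has used energy-weighted sum rules \cite{miy}
or a scaling ansatz \cite{liu}. The hydrodynamic equations have also been solved
for specially matched binary condensates \cite{gra}, for fully separated clouds
\cite{svi,sch}, to first order in the coupling for equal spherical traps
\cite{min}, and numerically \cite{cap}. Wen, Wang and Wang \cite{wen} applied
the scaling ansatz to the quadrupole, radial and axial modes of a Bose-Fermi
superfluid mixture across the crossover from a Bardeen-Cooper-Schrieffer (BCS)
superfluid to a Bose-Einstein condensate (BEC). For the repulsive
$^{41}$K-$^6$Li mixture they found all six frequencies to be upshifted.

Other results suggest a different answer. Polarizability sum rules describe the
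dipole downshift of a bosonic impurity cloud \cite{fer} and the spin-dipole mode
of a symmetric Bose mixture \cite{bie}. To leading order, a small condensate
feels a trap weakened by buoyancy \cite{fer,sar} and an interaction reduced by
the surrounding gas \cite{des,hua}. The depletion of the fermions is expected to
follow the condensate \cite{wu}, and this adiabatic picture has been used in
numerical calculations of the breathing mode in a normal Fermi sea \cite{hua}.
Fort and Modugno \cite{fort} found numerically that rigid-profile estimates can
fail for the dipole modes of Bose mixtures. To our knowledge, however, the sign
of the quadrupole shift has not been established at finite coupling and particle
numbers. Nor have the corrections to the impurity limit been obtained for the
modes of Ref.~\cite{wen}.

In this work, we address both questions within the model of Ref.~\cite{wen}. We
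show that the lowest frequency with azimuthal number $\ell\geq1$ is always
lowered by repulsion and never lowered by attraction. We enclose this frequency
between two explicit bounds, and we bound the axial frequency from above. For
small boson number $N_b$, we calculate every nondegenerate bosonic frequency
through order $N_b^{2/5}$ and the three fermionic frequencies through order
$N_b^{7/5}$, without expanding in the coupling. The known impurity picture
\cite{fer,sar,des,hua} is the zeroth order of the bosonic result.

The linearized model is set up in Sec.~IIA. The quadrupole and axial modes are
bounded in Secs.~IIB and IIC, and the explicit frequencies are derived in
Sec.~IID. Section~III compares the results with the scaling theory for
experimental parameters, and Sec.~IV concludes. Error estimates, integrals and
arithmetic are given in the Appendices.

\section{Basic equations}

\subsection{Linearized hydrodynamic model}

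At zero temperature and in the Thomas-Fermi (TF) regime, the two superfluids
$i=b,f$ obey
\begin{equation}
\partial_t n_i+\nabla\cdot(n_i{\bf v}_i)=0,\qquad
m_i\partial_t{\bf v}_i+\nabla\big[V_i+\mu_i^{\rm loc}
+\tfrac12m_i{\bf v}_i^2\big]=0 .
\end{equation}
Here $\mu_b^{\rm loc}=g_bn_b+gn_f$ and $\mu_f^{\rm loc}=\mu(n_f)+gn_b$, with
$g_b>0$ and $g\equiv g_{bf}$. The traps
$V_i=\frac12\sum_\alpha k_{i\alpha}x_\alpha^2$, with
$k_{i\alpha}=m_i\omega_{i\alpha}^2$, are cylindrically symmetric. We write
$\rho^2=x^2+y^2$ and $\kappa_\alpha=k_{f\alpha}/k_{b\alpha}$.

The equation of state $\mu(n_f)$ is smooth for $n_f>0$ and increasing, with
$\mu(0)=0$. Let $\nu$ be its inverse, extended by zero to negative arguments.
From now on $n_i$ denotes the equilibrium densities, which satisfy
\begin{equation}\label{eq}
g_bn_b=\max[\mu_b-V_b-gn_f,0],\qquad n_f=\nu(\mu_f-V_f-gn_b).
\end{equation}
We define the local compressibilities
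\begin{equation}
\chi_f({\bf r})=\nu'(\mu_f-V_f-gn_b),\qquad
\chi_b({\bf r})=\frac1{g_b-g^2\chi_f({\bf r})},
\end{equation}
each set to zero outside the corresponding cloud. We consider a cylindrically
symmetric equilibrium that is locally stable, so that $\chi_b>0$ on the Bose
cloud $B$.

As variables we use the fluctuations $\phi_i=\delta\mu_i^{\rm loc}$. Then
$\delta n_i=\sum_j\chi_{ij}\phi_j$, with $\chi_{bb}=\chi_b$,
$\chi_{bf}=-g\chi_f\chi_b$ and $\chi_{ff}=\chi_f+g^2\chi_f^2\chi_b$. The normal
modes solve
\begin{equation}\label{mode}
-\frac1{m_i}\nabla\cdot(n_i\nabla\phi_i)=\omega^2\sum_j\chi_{ij}\phi_j .
\end{equation}
Equivalently, the $\omega^2$ are the stationary values of $K/M$, where
\begin{equation}\label{forms}
K=K_b+K_f,\quad K_i=\int\frac{n_i}{m_i}|\nabla\phi_i|^2,\quad
M=\int\chi_f|\phi_f|^2+\int\chi_b|\phi_b-g\chi_f\phi_f|^2 .
\end{equation}
Differentiating Eqs.~(\ref{eq}) shows that the same matrix fixes the
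equilibrium gradients,
\begin{equation}\label{grad}
\partial_\alpha n_i=-x_\alpha\sum_j\chi_{ij}k_{j\alpha}.
\end{equation}

A sharp interface $\Sigma$ fits into the same scheme. Let the densities jump by
$[n_i]$ in the direction of its unit normal ${\bf e}$. By the Gibbs-Duhem
relation, the pressure difference of the two phases has the gradient
$-\sum_j[n_j]\nabla V_j$. The difference vanishes along $\Sigma$, so this
gradient equals $\eta{\bf e}$, and $\eta>0$ for a stable interface. Pressure
balance gives the interface displacement $\zeta=-\sum_j[n_j]\phi_j/\eta$, which
contributes $-[n_i]\zeta\,\delta_\Sigma$ to $\delta n_i$. We therefore add
$[n_i][n_j]\delta_\Sigma/\eta$ to $\chi_{ij}$, also in
$M=\int\sum_{ij}\phi_i^*\chi_{ij}\phi_j$.

With this addition, Eqs.~(\ref{mode}) and (\ref{grad}) hold as distributions,
and Eq.~(\ref{mode}) contains the usual interface conditions without surface
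tension \cite{svi}. By the first of Eqs.~(\ref{eq}), $[n_b][n_f]$ has the sign
of $-g$. In all cases, then,
\begin{equation}\label{sign}
g\,\chi_{bf}\leq0 .
\end{equation}
We assume that the clouds overlap or share an interface, so that
$\chi_{bf}\not\equiv0$ for $g\neq0$.

\subsection{Sign and bounds for the quadrupole mode}

Let $\omega_\ell$ be the lowest frequency with azimuthal number $\ell\geq1$.
Thus $\omega_\ell^2$ is the infimum of $K/M$ over
$\phi_i=(x+iy)^\ell f_i(\rho,z)$, and $\ell=2$ is the quadrupole mode. Such
functions satisfy
$|\nabla\phi_i|^2=\rho^{2\ell}|\nabla f_i|^2
+(\ell/\rho)\,\partial_\rho|\phi_i|^2$.
Integrating the last term by parts and using Eq.~(\ref{grad}), we obtain
\begin{equation}\label{id}
K_i=\frac1{m_i}\int n_i\rho^{2\ell}|\nabla f_i|^2
+\frac\ell{m_i}\int\sum_j\chi_{ij}k_{j\perp}|\phi_i|^2 .
\end{equation}
At $g=0$ this gives $\omega_\ell=\sqrt\ell\,\omega_<$, where
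$\omega_<=\min(\omega_{b\perp},\omega_{f\perp})$.

Now take $f_i=1$ for one species and $f_j=0$ for the other. The resulting value
of $K/M$ is
\begin{equation}\label{centroid}
\bar\omega_{i\ell}^2=\ell\omega_{i\perp}^2\left[1+
\frac{k_{j\perp}}{k_{i\perp}}\,
\frac{\int\chi_{bf}\,\rho^{2\ell}}{\int\chi_{ii}\,\rho^{2\ell}}\right].
\end{equation}
This quantity can be observed. A short pulse of the potential
${\rm Re}\,(x+iy)^\ell$ on species $i$ creates a velocity field proportional to
the gradient of this function. If a fraction $p_k$ of the energy goes into mode
$k$, expansion in normal modes gives
$\sum_kp_k/\omega_k^2=M/K=1/\bar\omega_{i\ell}^2$. Hence $\bar\omega_{i\ell}$ is
the centroid of the response defined by the polarizability sum rule, which was
used for dipole modes in Refs.~\cite{fer,bie}. By Eq.~(\ref{sign}), the
centroids of both species move down for $g>0$ and up for $g<0$. Moreover,
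$\omega_\ell\leq\bar\omega_{i\ell}$.

For $g<0$ we have $\chi_{bf}\geq0$. Dropping the first term of Eq.~(\ref{id})
and using $k_{j\perp}\geq m_j\omega_<^2$ gives
\begin{equation}
K-\ell\omega_<^2M\geq\ell\omega_<^2\int\chi_{bf}
\Big|\sqrt{m_f/m_b}\,\phi_b-\sqrt{m_b/m_f}\,\phi_f\Big|^2\geq0 .
\end{equation}
We have thus proved, for every equilibrium of Sec.~IIA and every $\ell\geq1$,
\begin{equation}\label{main}
\omega_\ell<\sqrt\ell\,\omega_<\quad\text{if }g>0,\qquad\qquad
\omega_\ell\geq\sqrt\ell\,\omega_<\quad\text{if }g<0 .
\end{equation}

We next bound the size of the downshift. Let $g>0$,
$q=\omega_{b\perp}^2/\omega_{f\perp}^2<1$ and $\bar n=\nu(\mu_f-V_f)$. Assume
that $\nu$ is convex, that there is no interface, and that
$g\kappa_\perp\chi_f<1$ and $n_f>q\bar n$ on $B$. As in the usual proof of
Hardy's inequality, we expand
\[
\int n_f\Big|\partial_\rho\phi_f
-\frac{\ell q\bar n}{\rho\,n_f}\phi_f\Big|^2\geq0
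\]
and integrate the cross term by parts. Convexity gives
$-\partial_\rho\bar n\geq k_{f\perp}\rho\chi_f$. Adding the azimuthal part of
$K_f$, we find
\begin{equation}
K_f\geq\ell\omega_{b\perp}^2\int\chi_f|\phi_f|^2
+\int\frac{\ell^2(n_f^2-q^2\bar n^2)}{m_f\rho^2n_f}|\phi_f|^2 .
\end{equation}
The last integrand is nonnegative outside $B$, where $n_f=\bar n$. Together with
Eq.~(\ref{id}) for $K_b$, this yields
\begin{equation}
\frac K{\ell\omega_{b\perp}^2}\geq\int\chi_f|\phi_f|^2+\int_B\chi_b
\Big[(1-g\kappa_\perp\chi_f)|\phi_b|^2
+\frac{|g\chi_f\phi_f|^2}{\Delta}\Big],
\end{equation}
where
\begin{equation}
\Delta({\bf r})=\frac{q\,k_{f\perp}\rho^2\,g^2\chi_f^2\chi_b\,n_f}
{\ell\,(n_f^2-q^2\bar n^2)} .
\end{equation}
We compare this with $M$ through the Cauchy-Schwarz inequality
$|a-b|^2\leq(A^{-1}+\Delta)(A|a|^2+|b|^2/\Delta)$, taking
$A=1-g\kappa_\perp\chi_f\leq1$. With Eq.~(\ref{centroid}) as the upper bound, we
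arrive at
\begin{equation}\label{bracket}
\left\{\sup_B\Big[\frac1{1-g\kappa_\perp\chi_f}+\Delta\Big]\right\}^{-1}
\leq\frac{\omega_\ell^2}{\ell\omega_{b\perp}^2}\leq
1-g\kappa_\perp\frac{\int\chi_f\chi_b\,\rho^{2\ell}}{\int\chi_b\,\rho^{2\ell}} .
\end{equation}
Both sides depend only on the equilibrium state.

\subsection{Reference condensate and the axial mode}

Let $\nu_0$, $\chi$, $\nu''$ and $\nu'''$ be the values of $\nu$ and of its
first three derivatives at $\mu_f$. The effective coupling, trap frequencies and
chemical potential of the impurity picture \cite{fer,sar,des,hua} are
\begin{equation}
\tg=g_b-g^2\chi,\qquad
\tw_\alpha^2=\omega_{b\alpha}^2(1-g\kappa_\alpha\chi),\qquad
\tm=\mu_b-g\nu_0 .
\end{equation}
We assume from here on that they are positive. They define a reference
condensate of density $\tm(1-s^2)/\tg$ on the ellipsoid $E=\{s<1\}$, where
$s_\alpha=x_\alpha/R_\alpha$ and $R_\alpha^2=2\tm/(m_b\tw_\alpha^2)$. Its modes
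\cite{str} obey
\begin{equation}
-\tfrac12\sum_\alpha\tw_\alpha^2\,\partial_{s_\alpha}
\big[(1-s^2)\,\partial_{s_\alpha}Q\big]=\Omega^2Q .
\end{equation}
The operator is symmetric on $E$ and does not raise the degree of a polynomial.
Each mode can therefore be chosen as a real polynomial of some degree $d$,
orthogonal on $E$ to all polynomials of lower degree.

The quadrupole, radial and axial modes have $d=2$ and read
\begin{equation}\label{Q}
Q=\sum_\alpha(2a_\alpha+\theta)s_\alpha^2-\theta,\qquad
\Omega^2a_\alpha=\tw_\alpha^2(2a_\alpha+\theta),\qquad
\theta=\sum_\alpha a_\alpha .
\end{equation}
The quadrupole mode has ${\bf a}=(1,-1,0)$ and $\Omega^2=2\tw_\perp^2$. The
radial $(+)$ and axial $(-)$ modes have
${\bf a}=(1,1,\Omega_\pm^2/\tw_\perp^2-4)$ and
\begin{equation}
\Omega_\pm^2=2\tw_\perp^2+\tfrac32\tw_z^2\pm
\tfrac12\sqrt{16\tw_\perp^4-16\tw_\perp^2\tw_z^2+9\tw_z^4}\,.
\end{equation}

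The reference condensate gives a bound at finite $N_b$. Let $\omega_{\rm ax}$ be
the lowest nonzero frequency of the mixture with $\ell=0$ and even parity in
$z$. Take $g>0$ and $\nu$ convex. Inserting
$n_f\geq\nu_0-\chi(V_f+gn_b)$ into Eq.~(\ref{eq}) shows that
$n_b\leq\tm(1-s^2)/\tg$ on $B$, and hence $B\subset E$. Choose $\sigma$ and
$\delta$ such that $\sigma E\subset B$ and $\chi-\delta\leq\chi_f\leq\chi$ on
$B$.

We use the trial functions $\phi_b=Q+c_b$ and $\phi_f=c_f$, where $Q$ is the
axial mode and $c_b$, $c_f$ are constants. They have
$K\leq\Omega_-^2\int_EQ^2/\tg$. Put $c=c_b-g\chi c_f$ and $Y=\int\chi_f$, and
let $|E|$ be the volume of $E$. Then
\begin{equation}
\sigma^7\int_EQ^2\leq\int_{\sigma E}(Q+c)^2
\leq\big(\tg+g^2\delta+g^2\delta^2|E|/Y\big)M .
\end{equation}
The first step uses $Q(\sigma{\bf s})=\sigma^2Q({\bf s})+{\rm const}$ and
$\int_EQ=0$. The second follows from
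$Q+c=(\phi_b-g\chi_f\phi_f)-g(\chi-\chi_f)c_f$, the bound
$\chi_b\geq1/(\tg+g^2\delta)$, and the triangle and Cauchy-Schwarz inequalities.
Since the constants are the two zero modes, the min-max principle gives
\begin{equation}\label{axial}
\omega_{\rm ax}^2\leq\frac{\Omega_-^2}{\sigma^7}
\left[1+\frac{g^2\delta}{\tg}\Big(1+\frac{\delta|E|}Y\Big)\right].
\end{equation}

\subsection{Analytical expressions for a small condensate}

We now adopt the polytropic law $\mu(n_f)\propto n_f^\gamma$ of
Ref.~\cite{wen}, and consider a single Bose cloud at the trap center. We let
$\tm\propto N_b^{2/5}$ tend to zero at fixed $\mu_f$, traps and couplings. The
coupling $g$ may have either sign and need not be small. With
\begin{equation}
v_\alpha=\tfrac12k_{f\alpha}R_\alpha^2,\qquad D=g\tm/\tg,\qquad
w=\sum_\alpha v_\alpha s_\alpha^2+D(1-s^2),
\end{equation}
the small parameters are $v_\alpha/\mu_f$ and $D/\mu_f$. Expanding
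Eqs.~(\ref{eq}) on $B$ gives
\begin{equation}\label{exp}
\tg n_b=\tm(1-s^2)-\tfrac12g\nu''w^2+O(\tm^3),\qquad
\chi_b^{-1}=\tg+g^2\nu''w+O(\tm^2).
\end{equation}
The edge of $B$ lies at $s=1-g\nu''V_f^2/(4\tm)+O(\tm^2)$.

Appendix~\ref{appA} shows that the spectrum tends to the union of the spectra of
the reference condensate and of the pure Fermi superfluid. We assume that the
limiting frequency under study is nondegenerate in this union, within its
symmetry class. The same Appendix then shows that $K/M$, evaluated on the trial
functions below, equals the exact $\omega^2$ up to the stated errors.

For a bosonic mode $Q$ of degree $d\geq1$, we take $\phi_b=Q$ and $\phi_f=\psi$,
where
\begin{equation}\label{psi}
\psi({\bf r})=-\frac{m_f\Omega^2g\chi}{\nu_0\tg}
\int_E\frac{Q({\bf r}')\,d{\bf r}'}{4\pi|{\bf r}-{\bf r}'|}
\end{equation}
is cut off smoothly at a fixed radius inside the Fermi cloud. It describes the
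backflow that carries the depletion of the fermions along with the bosons. In
$K-\Omega^2M$, the term $K_f$ cancels half of the term linear in $\psi$. The net
contribution of $\psi$ is
\begin{equation}\label{C}
-\frac{m_f}{\nu_0}\Big(\frac{\Omega^2g\chi}{\tg}\Big)^2C,\qquad
C=\int_E\!\int_E\frac{Q({\bf r})Q({\bf r}')}{4\pi|{\bf r}-{\bf r}'|}\,.
\end{equation}

The other corrections come from the changes of $\chi_b$, of the edge and of
$n_b$ in Eq.~(\ref{exp}). Let $\langle\cdot\rangle$ and $\langle\cdot\rangle_S$
denote averages with weight $Q^2$ over the ball $s<1$ and over the sphere $s=1$.
With the surface integral and the value of $C$ from Appendix~\ref{appB}, we
obtain
\begin{align}\label{allb}
\frac{\omega^2}{\Omega^2}=1&+\frac{g\nu''}{\tm}\left[D\langle w\rangle
+\frac{2d+3}4\langle V_f^2\rangle_S
-\frac{\int_Ew^2|\nabla Q|^2}{2\int_E(1-s^2)|\nabla Q|^2}\right]\nonumber\\
&-\frac{4J}{(2d+1)(2d+5)}\,\frac{m_f}{m_b}\,\frac{g\chi D}{\gamma\mu_f}
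+O(N_b^{4/5}),\qquad
J=\Big\langle\frac{\Omega^2}{\sum_\alpha\tw_\alpha^2s_\alpha^2}\Big\rangle_S .
\end{align}

For the three modes (\ref{Q}) the remaining integrals are elementary. With
$\cN=2\sum_\alpha a_\alpha^2+\theta^2$ and
$T_n=\sum_\alpha v_\alpha a_\alpha^n$, the bosonic frequencies are
\begin{subequations}\label{bose}
\begin{align}
\frac{\omega^2}{\Omega^2}&=1+\frac{g\chi}{\gamma\mu_f}
\left[\frac{(1-\gamma)W}{9\,\cN\tm}-\frac4{45}\frac{m_f}{m_b}DJ\right]
+O(N_b^{4/5}),\\
W&=2T_0T_2+2T_1^2+\theta T_0T_1
+2\sum_\alpha v_\alpha^2a_\alpha(4a_\alpha+\theta)
+2D(2T_2-\theta T_1)+4\theta^2D^2 .
\end{align}
\end{subequations}
In spherical traps $J=\Omega^2/\tw^2$. In the cigar limit $J=5/2$, $5$ and $0$
for the quadrupole, radial and axial modes, respectively.

We turn to the fermionic modes. Those of the pure superfluid are \cite{hu}
\begin{equation}
F=F_0+F_2,\qquad F_0=-\gamma\vartheta\mu_f,\qquad
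F_2=\tfrac12\sum_\alpha(2c_\alpha+\gamma\vartheta)k_{f\alpha}x_\alpha^2,
\end{equation}
with $\Omega_f^2c_\alpha=\omega_{f\alpha}^2(2c_\alpha+\gamma\vartheta)$ and
$\vartheta=\sum_\alpha c_\alpha$. On $B$ we have
$g\chi_fF=g\chi F_0+U+O(\tm^2)$, where
\begin{align}
U&=g\chi F_2-g\nu''F_0w={\rm const}+g\chi\sum_\alpha u_\alpha s_\alpha^2,
\nonumber\\
u_\alpha&=(2c_\alpha+\vartheta)v_\alpha-(1-\gamma)\vartheta D .
\end{align}

The quadratic potential $U$ drives only the three modes (\ref{Q}), which we
label by $j$. We write $U=\bar U+\sum_jU_jQ_j$ with constant $\bar U$, and omit
the terms that vanish by symmetry. The trial function includes the forced
oscillation of the bosons,
\begin{equation}\label{ftrial}
\phi_f=F,\qquad \phi_b=g\chi F_0+\bar U
+\sum_j\frac{\Omega_f^2\,U_j}{\Omega_f^2-\Omega_j^2}Q_j .
\end{equation}
We subtract the identity $K_f=\Omega_f^2M$ of the pure superfluid, and expand
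the changes of $n_f$ and $\chi_f$ on $B$. This gives
\begin{align}\label{fint}
\frac K{\Omega_f^2}-M={}&g\nu''\!\int n_b(F_0^2+2F_0F_2)
-g\nu'''F_0^2\!\int n_b\big(V_f+\tfrac12gn_b\big)
-\frac{g\chi}{m_f\Omega_f^2}\int n_b|\nabla F|^2\nonumber\\
&+\sum_j\frac{\Omega_j^2}{\Omega_f^2-\Omega_j^2}\,\frac{U_j^2}{\tg}\int_EQ_j^2
+O(\tm^{9/2}).
\end{align}
With the integrals of Appendix~\ref{appB} and
$\cN_f=2\sum_\alpha c_\alpha^2+\gamma\vartheta^2$, the fermionic frequencies are
\begin{subequations}\label{fermi}
\begin{align}
\frac{\omega^2}{\Omega_f^2}={}&1+g\chi\frac{N_b}{N_f}\,
\frac{5\gamma+2}{2\gamma\,\cN_f}
\Big[\gamma(1-\gamma)\vartheta^2-\frac Z{7\mu_f}\Big]+O(N_b^{9/5}),\\
Z={}&\sum_\alpha v_\alpha(2c_\alpha+\vartheta)
\big[2c_\alpha+(1-\gamma)\vartheta\big]
+2(1-\gamma)(1-2\gamma)\vartheta^2D\nonumber\\
&-\frac{2g\chi}{\tm}\sum_j\frac{\Omega_j^2}{\Omega_f^2-\Omega_j^2}\,
\frac{({\bf u}\cdot{\bf a}_j)^2}{\cN_j}.
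\end{align}
\end{subequations}
Fixing $N_f$ instead of $\mu_f$ changes $\mu_f$ by $O(N_b)$. This affects only
the error terms of Eqs.~(\ref{bose}) and (\ref{fermi}).

\section{Results and discussions}

We first identify the error of the scaling ansatz. As $N_b\to0$, the bosonic
scaling equations of Ref.~\cite{wen} decouple from the fermionic ones. Their
matrix is $\omega_{b\alpha}^2(1+2\delta_{\alpha\beta}-B_{\alpha\beta})$, where
\begin{equation}
B_{\alpha\beta}=\frac{g\int x_\alpha x_\beta\,
\partial_\alpha n_f\,\partial_\beta n_b}{k_{b\alpha}\int x_\alpha^2n_b}
\;\longrightarrow\;(1+2\delta_{\alpha\beta})\,
\frac{g\chi\,\partial_\alpha^2w}{k_{b\alpha}} .
\end{equation}
The limit follows from $n_f\simeq\nu_0-\chi w$ and an integration by parts.
Since $\partial_\alpha^2w=k_{f\alpha}-gm_b\tw_\alpha^2/\tg$, the matrix tends to
$(1+2\delta_{\alpha\beta})\,\tw_\alpha^2g_b/\tg$. For all three bosonic modes,
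even with exact equilibrium profiles, we therefore have
\begin{equation}\label{factor}
\frac{\omega^2_{\rm scaling}}{\omega^2_{\rm exact}}
\;\longrightarrow\;\frac1{1-g^2\chi/g_b}\qquad(N_b\to0).
\end{equation}

The reason is that the ansatz can move the depletion of the fermions only by
rescaling the whole Fermi cloud. The depletion thus stays nearly frozen and acts
as an additional trap for the bosons. In the exact motion it follows them, at
the small cost in inertia given by the $J$ term of Eq.~(\ref{bose}). The error
is of second order in $g$, but it reverses the sign of the quadrupole shift as
soon as $g/g_b>\kappa_\perp$.

As an example we take the $^{41}$K-$^6$Li parameters of Refs.~\cite{wu,wen}. The
trap frequencies are $(\omega_{b\perp},\omega_{bz})=2\pi\times(170.7,6.295)$~Hz
and $(\omega_{f\perp},\omega_{fz})=2\pi\times(295.4,16.453)$~Hz. The particle
numbers are $N_b=2.3\times10^5$ and $N_f=10^6$, and the scattering lengths are
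$a_b=60.5a_0$ and $a_{bf}=60.2a_0$. Here $g/g_b=3.89$ is far above
$\kappa_\perp=0.44$. By Eq.~(\ref{main}), the lower quadrupole frequency is
downshifted throughout the BCS-BEC crossover. The same is true in the spherical
and disk-shaped traps considered in Ref.~\cite{wen}.

At unitarity we use $\gamma=2/3$ and the Bertsch parameter $0.41$ \cite{nav}.
The bounds (\ref{bracket}) can then be evaluated by hand, as shown in
Appendix~\ref{appC}, and give
\begin{equation}\label{num}
0.9831\leq\frac{\omega_2^2}{2\omega_{b\perp}^2}\leq0.9892 .
\end{equation}
The frequency shift thus lies between $-0.85\%$ and $-0.54\%$. The analytical
formula of Ref.~\cite{wen}, in which $B_{\rho\rho}=-0.424$ for these parameters,
gives $+5.1\%$. Likewise, Eq.~(\ref{axial}) gives
$\omega_{\rm ax}^2\leq0.9994\times\frac52\omega_{bz}^2$, while the uncoupled
value is $0.9998\times\frac52\omega_{bz}^2$. The axial mode is therefore
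downshifted as well.

The expansion (\ref{bose}) gives sharper estimates, although without a numerical
error bound at this $N_b$. To leading order,
$(\tm,D,v_\perp,v_z)\approx h\times(823,3640,367,853)$~Hz, and
$\mu_f\approx h\times10.44$~kHz. The bosonic shifts are then $-0.68\%$ for the
quadrupole mode, $-0.47\%$ for the radial mode and $-1.4\%$ for the axial mode.
The first value lies near the middle of the interval (\ref{num}). The radial
value is the least secure, because this mode lies among closely spaced axial
phonons in a cigar-shaped trap.

The radial shift is reduced mainly by the term $4\theta^2D^2$ in $W$. This term
is a fermion-mediated three-body interaction, repulsive for $g>0$ and
$\gamma<1$. It stiffens the compression modes against the effect of buoyancy,
and it is absent for the quadrupole mode. We therefore claim no universal sign
for the compression modes.

For the fermionic quadrupole mode, ${\bf c}=(1,-1,0)$, and Eq.~(\ref{fermi})
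reduces to
\begin{equation}\label{fq}
\frac{\omega^2}{2\omega_{f\perp}^2}=1-g\chi\frac{N_b}{N_f}\,
\frac{5\gamma+2}{7\gamma}\,\frac{v_\perp}{\mu_f}\,
\frac{\omega_{f\perp}^2-\omega_{b\perp}^2}{\omega_{f\perp}^2-\tw_\perp^2}
+O(N_b^{9/5}).
\end{equation}
This is a downshift whenever $g>0$ and $\omega_{f\perp}>\omega_{b\perp}$. The
fermionic radial and axial modes have a leading shift linear in $N_b$, which is
upward for $g>0$ and $\gamma<1$. For a sufficiently small, repulsively coupled
condensate with $\gamma<1$ and $\omega_{f\perp}>\omega_{b\perp}$, these two
upshifts of Ref.~\cite{wen} survive and the other four shifts are downward.

Two exact solutions check Eq.~(\ref{fermi}) to all orders in $g$. If
$\omega_{b\perp}=\omega_{f\perp}$, Eq.~(\ref{grad}) shows that
$\phi_i=m_i(x+iy)^2$ is a mode with unshifted frequency, and the shift
(\ref{fq}) indeed vanishes. If $\gamma=1$ and
$\omega_{b\alpha}=\omega_{f\alpha}$ for all $\alpha$, a common rescaling of the
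two clouds is an exact motion with unshifted frequencies. In that case the first
and last terms of $Z$ cancel.

Finally, Eq.~(\ref{centroid}) with $\ell=1$ shows that repulsion lowers the
centroid of the radial dipole response of the bosons. The $2.1(4)\%$ upshift
observed for $^{41}$K in Ref.~\cite{wu} therefore cannot be obtained from this
model with any equation of state, provided that the observed line carries the
response.

\section{Conclusion}

We have studied the coupled hydrodynamic equations of a Bose-Fermi superfluid
mixture without assuming self-similar motion. A Bose-Fermi repulsion always
lowers the lowest quadrupole frequency, and Eq.~(\ref{bracket}) fixes this
frequency to about $0.3\%$ for the $^{41}$K-$^6$Li mixture at unitarity. For a
small condensate, Eqs.~(\ref{bose}) and (\ref{fermi}) give the quadrupole,
radial and axial frequencies of both species to all orders in the coupling. The
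bosonic upshifts of the scaling theory come from the spurious factor
(\ref{factor}).

These results concern the zero-temperature TF model. Quantum pressure, surface
tension, trap anharmonicity, pair breaking and normal components are omitted. In
the example above $\mu_b$ is only a few times $\hbar\omega_{b\perp}$, so a
quantitative comparison with experiment should include the quantum pressure of
the bosons. Bounds on the radial mode at finite $N_b$ also remain to be found.

\appendix

\section{Error estimates}\label{appA}

We fix units and set $\epsilon=\tm^{1/2}$, so that $B$ has diameter
$O(\epsilon)$. In this Appendix $\Omega$ is the limiting frequency under study,
bosonic or fermionic. We use the norm $\|\xi\|^2=K[\xi]+\Omega^2M[\xi]$. In this
norm $M$ defines a bounded self-adjoint operator $T$ with eigenvalues
$1/(\omega^2+\Omega^2)$.

On a fixed ball around the trap center, $n_f$ and $\chi_f$ are bounded below.
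Thus $\|\xi\|$ controls the $H^1$ norm of $\xi_f$ there and, by Sobolev's
inequality, its $L^6$ norm. It also controls the $L^2(B)$ norm of $\xi_b$. All
constants are independent of $\epsilon$.

{\it Convergence of the spectrum.} H\"older's inequality gives
$\|\xi_f\|_{L^2(B)}=O(\epsilon)\|\xi\|$. Hence all terms of $M$ that involve
$\xi_f$ on $B$ are $O(\epsilon)\|\xi\|^2$. Also,
$n_f=\bar n\,[1+O(\epsilon^2)]$. By the implicit function theorem,
$\tg n_b/\tm$ is a smooth function of ${\bf s}$ on $B$ that differs from
$1-s^2$ by $O(\epsilon^2)$, together with its derivatives.

A radial stretch near the edge, with Jacobian matrix $1+O(\epsilon^2)$,
therefore maps $B$ onto $E$. It maps $n_b$ onto the reference density times
$1+O(\epsilon^2)$. After this map, $K$ and $M$ differ by $O(\epsilon)\|\xi\|^2$
from the forms of the uncoupled reference condensate and pure Fermi superfluid.
The uncoupled spectrum is discrete and independent of $\epsilon$. By the min-max
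principle, the eigenvalues in each symmetry class converge with their
multiplicities. A nondegenerate eigenvalue thus stays isolated by a gap
independent of $\epsilon$.

{\it Accuracy of the quotient.} We use the Kato-Temple inequality \cite{kato}.
Let $\|\phi\|=1$, $\tau=(\phi,T\phi)$ and $r=\|(T-\tau)\phi\|<G$. If
$(\tau-G,\tau+G)$ contains a single point of the spectrum, that point is within
$r^2/G$ of $\tau$. For a trial function $\phi$, define the residual
$R[\xi]=K[\phi,\xi]-\Omega^2M[\phi,\xi]$ and its dual norm $\|R\|$. Then
$\|(T-1/2\Omega^2)\phi\|=\|R\|/2\Omega^2$, and hence
\begin{equation}\label{kt}
\omega^2=K[\phi]/M[\phi]+O\big(\|R\|^2/\|\phi\|^2\big).
\end{equation}

{\it Bosonic modes.} Here $\|\phi\|^2$ is of order $\epsilon^3$. Since
$\int_EQ=0$, the function (\ref{psi}) satisfies
\[
\psi=O\big(\epsilon^4(\epsilon+|{\bf r}|)^{-2}\big),\qquad
\nabla\psi=O\big(\epsilon^4(\epsilon+|{\bf r}|)^{-3}\big).
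\]
The bosonic equation (\ref{mode}) holds on $B$ up to $O(\epsilon^2)$. There is
no boundary term, because $n_b=0$ on $\partial B$. This contributes
$O(\epsilon^{7/2})$ to $\|R\|$.

From the fermionic equation we subtract the Poisson equation for $\psi$. The
remainders are as follows.
\begin{itemize}
\item The term $(n_f-\nu_0)\nabla\psi$ and the cutoff terms are $O(\epsilon^4)$
in $L^2$, since $n_f-\nu_0=O(\epsilon^2+|{\bf r}|^2)$.
\item The term $\chi_{ff}\psi$ is $O(\epsilon^{7/2})$ in $L^2$.
\item The error in the source is $O(\epsilon^2)$ on $B\cap E$, and hence
$O(\epsilon^{7/2})$ in $L^2$.
\item Between the boundaries of $B$ and $E$ the error in the source is $O(1)$.
This shell has volume $O(\epsilon^5)$, so the error is $O(\epsilon^{25/6})$ in
$L^{6/5}$, the dual of $L^6$.
\end{itemize}
Therefore $\|R\|^2/\|\phi\|^2=O(\epsilon^4)$. The same bounds show that the
terms of $K-\Omega^2M$ omitted in Sec.~IID are $O(\epsilon^7)$. This proves
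Eq.~(\ref{allb}), with the error $O(\epsilon^4)=O(N_b^{4/5})$.

{\it Fermionic modes.} For the function (\ref{ftrial}), $\|\phi\|$ is of order
one. By construction the bosonic equation holds on $B$ up to $O(\epsilon^4)$.
From the fermionic equation we subtract that of the pure superfluid, which
leaves terms supported on $B$. The term $(n_f-\bar n)\nabla F$ is
$O(\epsilon^3)$, and hence $O(\epsilon^{9/2})$ in $L^2$. The terms without
derivatives are $O(\epsilon^2)$, and hence $O(\epsilon^{9/2})$ in $L^{6/5}$.
Thus $\|R\|^2=O(\epsilon^9)$.

Both the expression (\ref{fint}) and the change of $M$ from its pure value $M_0$
are $O(\epsilon^5)$. We may therefore divide Eq.~(\ref{fint}) by $M_0$ instead
of $M$. This proves Eq.~(\ref{fermi}), with the error
$O(\epsilon^9)=O(N_b^{9/5})$.

\section{Explicit expressions for the integrals}\label{appB}

The polynomial ${\bf s}\cdot\nabla_sQ-dQ$ has degree below $d$. The divergence
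theorem then gives $\oint Q^2=(2d+3)\int Q^2d^3s$.

To evaluate $C$, we expand $Q$ in the orthogonal polynomials
$s^lP_n^{(l+1/2,0)}(1-2s^2)Y_{lm}$ of the unit ball, with $l+2n=d$. We need two
Weber-Schafheitlin integrals \cite{gr}, the first in Hankel-inverted form:
\begin{align}
\int_0^1s^{l+2}P_n^{(l+1/2,0)}(1-2s^2)\,j_l(ks)\,ds&=\frac{j_{d+1}(k)}k,
\nonumber\\
\int_0^\infty\frac{j_{d+1}^2(k)}{k^2}\,dk&=\frac\pi{(2d+1)(2d+3)(2d+5)} .
\end{align}
Because $P_n^{(l+1/2,0)}(-1)=(-1)^n$, the Fourier transform of $Q$ on the ball
is $4\pi(-i)^dQ(\hat{\bf k})\,j_{d+1}(k)/k$. In the same variables the Coulomb
kernel is $1/\sum_\alpha(k_\alpha/R_\alpha)^2$. Parseval's identity gives
\begin{equation}
\frac C{\int_EQ^2}=\frac{4\tm J}{(2d+1)(2d+5)\,m_b\Omega^2}.
\end{equation}
With $\chi/\nu_0=1/(\gamma\mu_f)$, this yields the backflow term of
Eq.~(\ref{allb}).

The sphere average of $s_x^{2i}s_y^{2j}s_z^{2k}$ is
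$(2i-1)!!\,(2j-1)!!\,(2k-1)!!/(2n+1)!!$, where $n=i+j+k$. The ball average has
an additional factor $3/(2n+3)$. For the modes (\ref{Q}),
$|\nabla Q|^2\propto\sum_\alpha e_\alpha s_\alpha^2$, with
$e_\alpha=a_\alpha(2a_\alpha+\theta)$ and $\sum_\alpha e_\alpha=\cN$. Writing
$P=T_0^2+2\sum_\alpha v_\alpha^2$, we find
\begin{align}
\langle w\rangle&=\frac{T_0+2D}9+\frac{8T_2+4\theta^2D}{9\cN},\\
\frac74\langle V_f^2\rangle_S&=\frac P{36}
+\frac{4\sum_\alpha v_\alpha^2a_\alpha(3a_\alpha+\theta)
+4T_0T_2+2T_1^2+2\theta T_0T_1}{9\cN},\\
\frac{\int_Ew^2|\nabla Q|^2}{2\int_E(1-s^2)|\nabla Q|^2}&=\frac P{36}
+\frac{D(T_0+2D)}9
+\frac{\sum_\alpha v_\alpha e_\alpha(2v_\alpha+T_0+2D)}{9\cN}.
\end{align}
The square bracket of Eq.~(\ref{allb}) therefore equals $W/9\cN$.

For Eq.~(\ref{fermi}) we use $\int n_b=N_b$ exactly. In the other integrals the
reference density suffices, and it gives
\begin{equation}
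\int n_bs_\alpha^2=\frac{N_b}7,\qquad
\frac g2\int n_b^2=\frac{2N_bD}7,\qquad
\frac{\int n_b|\nabla F|^2}{m_f\Omega_f^2}
=\frac{2N_b}7\sum_\alpha v_\alpha c_\alpha(2c_\alpha+\gamma\vartheta).
\end{equation}
The ball averages of $s_\alpha^2Q$ and $Q^2$ are $4a_\alpha/35$ and $4\cN/35$.
For the pure superfluid,
$k_{f\alpha}\int\bar n\,x_\alpha^2=2\gamma\mu_fN_f/(5\gamma+2)$. Hence
\begin{equation}
\frac{U_j^2}{\tg}\int_EQ_j^2
=\frac{2N_b}{7\tm}\frac{(g\chi\,{\bf u}\cdot{\bf a}_j)^2}{\cN_j},\qquad
M_0=\frac{2\gamma\,\mu_fN_f\,\cN_f}{5\gamma+2}.
\end{equation}
Finally, $\nu''=(1-\gamma)\chi/(\gamma\mu_f)$ and
$\nu'''=(1-\gamma)(1-2\gamma)\chi/(\gamma\mu_f)^2$.

\section{Evaluation of the bounds at unitarity}\label{appC}

We measure energies in $h\times$Hz and lengths in $\mu$m. The couplings are
$g_b=4\pi\hbar^2a_b/m_b$ and $g=2\pi\hbar^2a_{bf}(m_b^{-1}+m_f^{-1})$. The
parameters of Sec.~III give
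\begin{gather*}
g_b=9.927,\quad g/g_b=3.886,\quad k_{b\perp}=118.09,\quad k_{bz}=0.16059,\\
\kappa_\perp=0.4398,\quad\kappa_z=1.0031,\quad q=0.3339 .
\end{gather*}
The uncoupled clouds have $\mu_b^0=877.4$, $\mu_f^0=10418$ and
$\nu(\mu_f^0)=5.617$.

Convexity gives $0\leq\bar n-n_f\leq g\chi n_b$, so that
$1\leq(\mu_f/\mu_f^0)^3\leq1+g\chi N_b/N_f$. Since $\chi\propto\mu_f^{1/2}$, it
follows that
\[
\mu_f\leq1.0025\,\mu_f^0,\qquad0.03119\leq g\chi\leq0.03124,\qquad
g^2\chi/g_b\leq0.1214 .
\]
In particular $g^2\chi_f<g_b$ for any densities, so Eqs.~(\ref{eq}) have a
unique solution at each point and there is no interface.

Next, $n_f\leq\nu_0$ implies $g_bn_b\geq\tm-V_b$, and therefore
$\tm\leq\mu_b^0$. This gives $D/\mu_f\leq0.373$, $v_\perp/\mu_f\leq0.0376$ and
$v_z/\mu_f\leq0.088$. Let $y=1-(V_f+gn_b)/\mu_f$, so that $n_f=\nu_0y^{3/2}$ and
$\chi_f=\chi y^{1/2}$. The bound on $n_b$ in Sec.~IIC gives, on $B$,
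\[
y\geq0.627+0.285s^2,\qquad\chi_f\geq0.7918\chi,\qquad n_f\geq0.496\,\bar n>q\bar n .
\]
The hypotheses of Eq.~(\ref{bracket}) are thus satisfied. Its right side is at
most $1-0.7918\,g\chi\kappa_\perp\leq0.9892$.

For the left side, with $\ell=2$,
\[
\Delta\leq\frac{3q\,v_\perp}{2\mu_f}\,\frac{g^2\chi}{\tg}\,
\frac{s^2}{y^{1/2}-q^2y^{-5/2}}
\leq\frac{0.00261\,s^2}{y^{1/2}-q^2y^{-5/2}} .
\]
The denominator is positive, increasing and concave in $y$ on the range
concerned. It is therefore at least $s^2$ times its value $0.814$ at $y=0.912$,
and $\Delta\leq0.00321$. With $g\kappa_\perp\chi_f\leq0.01374$, the left side of
Eq.~(\ref{bracket}) is at least $0.9831$. This proves Eq.~(\ref{num}).

For the axial mode we take $\delta=0.2082\chi$, so that
$g^2\delta/\tg\leq0.02877$. We have $|E|\leq6800$ and
$Y\geq0.79\times3N_f/\mu_f^0\geq227$, and hence $\delta|E|/Y\leq0.006$. On $E$
the bound $V_f\leq0.088\mu_f$ gives $\nu_0-\bar n\geq0.977\chi V_f$. The Bose
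cloud is the region $\mu_b-V_b-g\bar n>0$, so it contains $\sigma E$ with
$\sigma^{-2}=1+0.023\,g\chi v_z/\tm$. Thus $\sigma^{-7}\leq1.00262$. Finally,
$\Omega_-^2\leq\frac52\tw_z^2\leq0.96872\times\frac52\omega_{bz}^2$.
Equation~(\ref{axial}) now gives
$\omega_{\rm ax}^2\leq0.9994\times\frac52\omega_{bz}^2$.

\end{document}
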